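\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2.4cm,bottom=2.2cm,left=2.6cm,right=2cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\G}{\Gamma}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sh}{\Gamma_{\operatorname{Sh}}}
\newcommand{\Ap}{\Gamma_{\operatorname{Ap}}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\vv}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title{The integrability of graphs with smallest eigenvalue at least $-3$ and a constant number of common neighbors at distance two}
\author{Claude}
\date{Autonomous unpublished manuscript}
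\maketitle

\begin{abstract}
Let $\G$ be a connected graph, not necessarily regular, with smallest eigenvalue in $[-3,-2)$, in which any two vertices at distance two have exactly $c\geq2$ common neighbors. We prove that if the minimum valency is at least $10^4$, then $\G$ fails to be $1$-integrable precisely when $c=2$ and $\G$ is the Cartesian product of a complete graph with one of ten explicit graphs. Two of the ten are regular: the Shrikhande graph and the square antiprism. This strengthens a theorem of Yang and Ding, which assumes regularity, $c\geq3$, and an unspecified lower bound on the valency. For $c=1$ there are infinitely many regular exceptions of each valency $k\geq27$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Graphs in this paper are finite and simple. We write $V(G)$, $A(G)$ and $\lmin(G)$ for the vertex set, the adjacency matrix and the smallest eigenvalue of a graph $G$. Adjacency is denoted by $\sim_G$, the set of neighbors of $x$ by $N_G(x)$, and the valency of $x$ by $k_G(x)$. A \emph{quadrangle} is an induced $4$-cycle, and \emph{twins} are two nonadjacent vertices with the same neighbors. The disjoint union, the join and the Cartesian product of $G$ and $H$ are denoted by $G\cup H$, $G\vee H$ and $G\square H$.

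Call $G$ \emph{$c$-uniform} if any two vertices at distance two have exactly $c$ common neighbors. A $c$-uniform graph that is $k$-regular and has $n$ vertices is \emph{sesqui-regular with parameters $(n,k,c)$}. For a positive integer $s$, the graph $G$ is \emph{$s$-integrable} if
\[
 s\bigl(A(G)+\lceil-\lmin(G)\rceil I\bigr)=N^{\T}N
\]
for some integral matrix $N$.

By the work of Cameron, Goethals, Seidel and Shult \cite{CGSS}, only finitely many connected graphs with smallest eigenvalue at least $-2$ are not $1$-integrable. Koolen, Yang and Yang found an analogue for $-3$.

\begin{theorem}[{\cite[Theorem~1.3]{KYY}}]
There is a constant $\kappa_1$ such that connected graphs with smallest eigenvalue at least $-3$ and minimum valency at least $\kappa_1$ are $2$-integrable.
\end{theorem}

They also showed that such graphs need not be $1$-integrable. For sesqui-regular graphs with $c\geq9$ and large valency, $1$-integrability was established by Yang, Gebremichel, Rehman, Yang and Koolen \cite{YGRYK}, who classified these graphs. Yang and Ding recently lowered the bound on $c$.

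\begin{theorem}[{\cite[Theorems~1.5 and~1.6]{YD}}]\label{thm:YD}
There is a constant $\kappa_2$ such that connected sesqui-regular graphs with smallest eigenvalue in $[-3,-2)$, $c\geq3$ and $k\geq\kappa_2$ are $1$-integrable. If $\Sh$ is the Shrikhande graph and $t\geq2$, then the sesqui-regular graph $\Sh\square K_t$, which has $c=2$, is not $1$-integrable.
\end{theorem}

Theorem~\ref{thm:YD} does not say which graphs with $c=2$ are exceptions. Its proof depends on regularity, and it gives no value for $\kappa_2$, which comes from the Ramsey-type theory of associated Hoffman graphs. This paper addresses all three points.

Let $\Ap=\operatorname{Cay}(\Z_8,\{\pm1,\pm2\})$ be the square antiprism, let $\Pi$ be the Petersen graph, and let $\Theta$ be the graph on seven vertices obtained from $K_4$ by subdividing once each of the three edges at one vertex. Let $\mathcal E$ consist of the ten graphs
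\begin{gather*}
 \Sh,\qquad \Ap,\qquad K_1\vee C_5,\qquad K_1\vee\Theta,\qquad K_1\vee\Pi,\\
 K_2\vee(K_a\cup K_b)\quad\text{with }(a,b)\in\{(2,2),(2,3),(2,4),(2,5),(3,3)\}.
\end{gather*}
The main result is the following.

\begin{theorem}\label{thm:main}
Let $\G$ be a connected $c$-uniform graph with $c\geq2$, $\lmin(\G)\in[-3,-2)$ and minimum valency at least $10^4$. Then $\G$ is not $1$-integrable if and only if $c=2$ and $\G\cong D\square K_t$ for some $D\in\mathcal E$ and some $t$.
\end{theorem}

Since $\Sh$ and $\Ap$ are the only regular members of $\mathcal E$, the regular case reads as follows.

\begin{corollary}\label{cor:regular}
A connected sesqui-regular graph with parameters $(n,k,c)$, where $c\geq2$ and $k\geq10^4$, and with smallest eigenvalue in $[-3,-2)$ is $1$-integrable if and only if it is isomorphic to neither $\Sh\square K_{k-5}$ nor $\Ap\square K_{k-3}$.
\end{corollary}

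In particular, one may take $\kappa_2=10^4$. We do not claim that this constant is optimal. It cannot be replaced by $162$, because the complement of the McLaughlin graph is not $1$-integrable \cite{KRY}.

The list $\mathcal E$ comes from the next theorem. As usual, a connected graph with smallest eigenvalue at least $-2$ is \emph{exceptional} if it is not a generalized line graph. For regular graphs of diameter two, compare the results on co-edge-regular graphs in \cite[Section~3.12]{BCN}.

\begin{theorem}\label{thm:ten}
The $2$-uniform exceptional graphs are exactly the members of $\mathcal E$.
\end{theorem}

For $c=1$, the exceptions of a given valency are no longer finite in number.

\begin{theorem}\label{thm:sharpness}
For every $k\geq27$ and every prime $p>k$, there is a connected sesqui-regular graph with parameters $(10(k-2)p,\,k,\,1)$ and smallest eigenvalue in $[-3,-2)$ that is not $1$-integrable.
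\end{theorem}

From \cite{YD} we take the plan of isolating an exceptional special graph and counting common neighbors of its vertices with typical vertices of the attached cliques. The new steps are an effective construction of the cliques, an exact count that replaces regularity, and the analysis of $c=2$. Section~\ref{sec:preliminaries} contains the tools on integral matrices. Sections~\ref{sec:main}, \ref{sec:ten} and~\ref{sec:sharpness} prove Theorems~\ref{thm:main}, \ref{thm:ten} and~\ref{thm:sharpness}, respectively. Section~\ref{sec:ten} does not depend on Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:preliminaries}

The \emph{norm} of a vector $\vv x$ is $(\vv x,\vv x)$. For a matrix indexed by a set $S$, the standard basis vectors of $\Z^S$ are written $e_x$ with $x\in S$.

\subsection{Integrable matrices and exceptional graphs}

Call a symmetric matrix \emph{integrable} if it is the Gram matrix of integral vectors. Its \emph{support graph} joins two distinct indices when the corresponding entry is nonzero.

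\begin{theorem}[\cite{CGSS}]\label{thm:CGSS}
For a connected graph $D$, the matrix $A(D)+2I$ is integrable if and only if $D$ is a generalized line graph. An exceptional graph has at most $36$ vertices.
\end{theorem}

The next lemma is a matrix form of \cite[Theorem~3.7]{JKMT}.

\begin{lemma}\label{lem:unit}
Let $M$ be a positive semidefinite integral matrix with connected support graph and diagonal entries in $\{1,2\}$. If some diagonal entry is $1$, then $M$ is integrable.
\end{lemma}

\begin{proof}
Take vectors with Gram matrix $M$. The vectors of norm $1$ in the lattice that they generate span a sublattice $L\cong\Z^m$. If a generator has nonzero inner product with a unit vector of $L$, then adding or subtracting that unit vector leaves norm at most $1$, so the generator lies in $L$. Thus every generator lies in $L$ or is orthogonal to $L$. By connectedness, all lie in $L$.
\end{proof}

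\begin{lemma}\label{lem:roots}
Let $D$ be an exceptional graph, and let $x\mapsto\vv x$ assign vectors with Gram matrix $A(D)+2I$.
\begin{enumerate}
\item The two color classes of an induced even cycle have the same vector sum. Hence every vertex off the cycle has equally many neighbors in the two classes.
\item $D$ has no twins.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the difference of the two sums has norm $0$. If $y,y'$ were twins, then $\frac12(\vv y-\vv y')$ would be a unit vector having inner product $\pm1$ with $\vv y,\vv y'$ and $0$ with the other vertex vectors. Adjoining it and applying Lemma~\ref{lem:unit} would contradict Theorem~\ref{thm:CGSS}.
\end{proof}

Non-integrability will be proved with the following variant of an argument in \cite[Section~2]{KYY}.

\begin{lemma}\label{lem:non-integrable}
Let $D$ be an exceptional induced subgraph of a graph $G$. Suppose that $G$ has pairwise disjoint cliques $C_x\ni x$, for $x\in V(D)$, each with at least $25$ vertices, and that no vertex outside $C_x$ has two neighbors in $C_x$. Then $A(G)+3I$ is not integrable.
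\end{lemma}

\begin{proof}
Suppose that integral vectors $\vv x$ have Gram matrix $A(G)+3I$. Each is a sum of three signed coordinate vectors. For $x\in V(D)$, one of the three summands of $\vv x$, say $\vv f_x$, has inner product $1$ with $\vv y$ for at least eight vertices $y\in C_x$. These eight vectors $\vv y-\vv f_x$ are pairwise orthogonal and have norm $2$. By Bessel's inequality, any vertex vector $\vv w$ is orthogonal to at least two of them. If $w\notin C_x$, one of the two corresponding vertices $y$ is nonadjacent to $w$, and so $(\vv w,\vv f_x)=(\vv w,\vv y)=0$. It follows that the $\vv f_x$ are pairwise orthogonal and that the vectors $\vv x-\vv f_x$ have Gram matrix $A(D)+2I$, a contradiction.
\end{proof}

\subsection{Matrices that are not positive semidefinite}

The following result is due to Vijayakumar \cite{Vij} when the diagonal entries are all $2$, and to Koolen, Yang and Yang in general.

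\begin{theorem}[{\cite[Theorem~4.2]{KYY}}]\label{thm:order-ten}
A symmetric integral matrix with diagonal entries in $\{1,2\}$ is positive semidefinite if all its principal submatrices of order at most $10$ are.
\end{theorem}

We also use Smith's theorem; see \cite[Section~3.2]{BCN}. A connected graph with largest eigenvalue at most $2$ is a Dynkin diagram or an extended Dynkin diagram of type $A$, $D$ or $E$, and the eigenvalue $2$ occurs exactly for the extended diagrams. For $\widetilde A_r,\widetilde D_r,\widetilde E_6,\widetilde E_7,\widetilde E_8$, the primitive positive integral eigenvector has coordinate sum $r+1$, $2r-2$, $12$, $18$, $30$, respectively.

\begin{lemma}\label{lem:witness}
Let $M$ be a symmetric matrix with diagonal entries in $\{1,2\}$ and other entries in $\{0,\pm1\}$. Put $q(\xi)=\xi^{\T}M\xi$ and $w_i(\xi)=\sum_{x:\,M_{xx}=i}|\xi_x|$. If $M$ is not positive semidefinite, then some integral vector $\xi$ with at most $10$ nonzero entries satisfies one of
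\begin{enumerate}
\item $q(\xi)\leq-2$, $w_1(\xi)=0$ and $w_2(\xi)\leq61$;
\item $q(\xi)\leq-2$, $w_1(\xi)\leq4$ and $w_2(\xi)\leq33$;
\item $q(\xi)\leq-1$, $w_1(\xi)\leq3$ and $w_2(\xi)\leq22$.
\end{enumerate}
If all diagonal entries are $2$, then \textup{(i)} can be achieved.
\end{lemma}

\begin{proof}
We may assume that every proper principal submatrix of $M$ is positive semidefinite. Then the support graph is connected, and the index set $S$ has at most $10$ elements by Theorem~\ref{thm:order-ten}. By interlacing, $M$ has exactly one negative eigenvalue. Also $M$ is nonsingular, since otherwise adding a kernel vector to a vector with $q<0$ could make one of its entries zero.

\emph{Case 1: all diagonal entries are $2$.} Choose a nonzero integral $\delta$ with $q(\delta)\leq0$ for which $h=\sum_x|\delta_x|$ is least, and let $T$ be its support. Then $h\geq|T|\geq3$. After changing signs of basis vectors, $\delta\geq0$. For $x\in T$, minimality gives $q(\delta-e_x)\geq2$, that is, $2(M\delta)_x\leq q(\delta)$. Multiplying by $\delta_x$ and summing yields $2q(\delta)\leq hq(\delta)$. Hence $q(\delta)=0$ and $(M\delta)_x=0$ on $T$. As $M$ is nonsingular, $(M\delta)_s\neq0$ for some $s\notin T$. One of the vectors $2\delta\pm e_s$ has $q\leq-2$, so it suffices to prove $h\leq30$.

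For this we use the inflation argument from the theory of integral quadratic forms, which goes back to Ovsienko. The restriction of $q$ to $\Z^T$ is positive semidefinite. Its radical has rank one because of the signature of $M$, so it equals $\Z\delta$. Consider the bases $(b_i)$ of $\Z^T$ with all $q(b_i)=2$ in which $\delta=\sum d_ib_i$ has positive coordinates. The $d_i$ are determined by the images of the $b_i$ in the positive definite lattice $\Z^T/\Z\delta$, so they take finitely many values. Choose such a basis with $\sum d_i$ largest; then $\sum d_i\geq h$. For $i\ne j$, the vectors $b_i\pm b_j$ are not in the radical, so $b_i^{\T}Mb_j\in\{0,\pm1\}$. The value $1$ is impossible, since replacing $b_j$ by $b_j-b_i$ would increase $\sum d_i$. The Gram matrix of the basis is therefore $2I-A(H)$ for a graph $H$, and its kernel is spanned by the positive vector $(d_i)$. Thus $H$ is an extended Dynkin diagram on at most nine vertices, and $h\leq\sum d_i\leq30$.

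\emph{Case 2: $M_{rr}=1$ for some $r$.} Choose $s\neq r$ whose deletion leaves the support graph connected, and put $T=S\setminus\{s\}$. By Lemma~\ref{lem:unit}, the submatrix on $T$ equals $N^{\T}N$ with $N$ integral and without zero rows. Regard the columns of norm $2$ as edges on the set of rows. This multigraph is connected and has at most eight edges. Take a spanning tree rooted at the row in which column $r$ is nonzero. For each row $j$, the path from the root to $j$ gives $\pi_j\in\Z^T$ such that $N\pi_j$ is the $j$th coordinate vector, $w_1(\pi_j)=1$, and $w_2(\pi_j)$ is the depth of $j$. The three largest depths are at most $8$, $7$ and $6$. Put $\omega_j=e_s^{\T}M\pi_j$.

Suppose that $M_{sx}\neq\sum_j\omega_jN_{jx}$ for some $x\in T$. Then $\delta=e_x-\sum_jN_{jx}\pi_j$ satisfies $q(\delta)=0$, $e_s^{\T}M\delta\neq0$, $w_1(\delta)\leq2$ and $w_2(\delta)\leq16$. If $M_{ss}=2$, one of $2\delta\pm e_s$ satisfies (ii). If $M_{ss}=1$, one of $\delta\pm e_s$ satisfies (iii).

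If there is no such $x$, then $\sum_j\omega_j^2>M_{ss}$, because $M$ is not positive semidefinite. Hence there is a set $R$ consisting either of one row with $|\omega_j|\geq2$, or of $M_{ss}+1$ rows with $|\omega_j|=1$. The vector $\xi=e_s-\sum_{j\in R}\operatorname{sgn}(\omega_j)\pi_j$ has $q(\xi)=M_{ss}-\sum_{j\in R}(2|\omega_j|-1)\leq-1$ and satisfies (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The following hypothesis is in force for all lemmas and propositions of this section.

\begin{assumption}\label{ass:Gamma}
The graph $\G$ is connected and $c$-uniform, with $c\geq2$, $-3\leq\lmin(\G)<-2$ and minimum valency at least $10^4$.
\end{assumption}

Put $B=A(\G)+3I$, and fix vectors $\vv x$ with Gram matrix $B$. Write $\mu(x,y)$ for the number of common neighbors of $x$ and $y$ in $\G$, and $\alpha(x,Y)=|N_\G(x)\cap Y|$. Thus $\mu(x,y)\in\{0,c\}$ for distinct nonadjacent $x,y$. By Bessel's inequality, an independent set in the neighborhood of a vertex has at most nine elements. If a nonempty set $Y$ induces a subgraph of average valency $d$, then the mean $\vv m_Y$ of its vectors satisfies
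\begin{equation}\label{eq:mean}
 (\vv m_Y,\vv m_Y)=\frac{d+3}{|Y|}\leq1+\frac2{|Y|},
\end{equation}
with equality for cliques.

\subsection{Large cliques}

For cliques, the next inequality is \cite[Lemma~3.1]{GKP}.

\begin{lemma}\label{lem:hat}
Let $X$ be a set of $a\geq1$ neighbors of a vertex $x$, and let $Y\not\ni x$ be a set of $b\geq1$ nonneighbors of $x$. If every vertex of $X$ is adjacent to every vertex of $Y$, then $(a-6)(b-4)\leq36$. In particular, $a\geq7$ implies $b\leq40$, and $b\geq5$ implies $a\leq42$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:mean} to the Gram matrix of $\vv x,\vv m_X,\vv m_Y$ shows that
\[
 \begin{pmatrix}3&1&0\\1&1+2/a&1\\0&1&1+2/b\end{pmatrix}
\]
is positive semidefinite. Its determinant is $\bigl(36-(a-6)(b-4)\bigr)/(ab)$.
\end{proof}

The \emph{defect} of $Q\subseteq V(\G)$ is the maximum valency of the complement of the subgraph induced on $Q$.

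\begin{lemma}\label{lem:near-clique}
\begin{enumerate}
\item A set with at least $356$ vertices and defect at most $40$ has defect at most $4$.
\item Every vertex $x$ lies in a set $Q$ of defect at most $4$ with $|Q|\geq(k_\G(x)-53)/28>355$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A vertex of the set and five of its nonneighbors in the set would have at least $356-6\cdot41>42$ common neighbors, contrary to Lemma~\ref{lem:hat}.

(ii) Start with $T_1=\{x\}$. Given a clique $T_t$ of size $t$, let $S_t$ be the set of its common neighbors, and let $n_t=|S_t|>0$. Since $(\vv m_{T_t},\vv m_{S_t})=1$, the Cauchy--Schwarz inequality and \eqref{eq:mean} show that $S_t$ has average valency at least $tn_t/(t+2)-3$. Adding a vertex of largest valency in $S_t$ to $T_t$ gives $T_{t+1}$ with
\[
 (t+1)(t+2)n_{t+1}\geq t(t+1)n_t-3(t+1)(t+2).
\]
Six steps give $56n_7\geq2k_\G(x)-498$. The set $Q=T_7\cup S_7$ has the required size. Its defect is at most $40$ by Lemma~\ref{lem:hat} with $X=T_7$, so (i) applies.
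\end{proof}

\begin{proposition}\label{prop:c-bound}
If $\G$ is not $1$-integrable, then $c\leq179$.
\end{proposition}

\begin{proof}
Let $Q$ be a largest set of defect at most $4$. By Lemma~\ref{lem:near-clique}, $|Q|\geq356$ and all valencies are at most $28|Q|+53$.

Suppose first that $Q=V(\G)$. Let $H$ be the complement of $\G$ and put $M_0=2I-A(H)$, so that $B=J+M_0$ with $J$ the all-ones matrix. If $M_0$ is not positive semidefinite, take $\xi$ as in Lemma~\ref{lem:witness}(i), and put $\sigma=\sum_x\xi_x$. The set $Y$ of common neighbors in $\G$ of the support of $\xi$ has more than $9950$ elements. By \eqref{eq:mean}, the norm of $\sum_x\xi_x\vv x-\sigma\vv m_Y$ is at most
\[
 \xi^{\T}M_0\xi+\frac{2\sigma^2}{|Y|}\leq-2+\frac{2\cdot61^2}{9950}<0,
\]
which is absurd. Hence the components of $H$ are Dynkin or extended Dynkin diagrams. Since $\G$ is $c$-uniform, $|N_H(x)\cup N_H(y)|$ is the same for all edges $xy$ of $H$. A diagram of type $E$ or $\widetilde E$ has edges on which this number is $3$ and $5$. So only the types $A,D,\widetilde A,\widetilde D$ occur. Then $M_0$ is integrable, and so is $B$, a contradiction.

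Thus $Q\neq V(\G)$. Let $y\notin Q$ have $a$ neighbors and $b$ nonneighbors in $Q$. The maximality of $Q$ and Lemma~\ref{lem:near-clique}(i) give $b\geq5$. Five of the nonneighbors have at least $a-20$ common neighbors in $N_\G(y)\cap Q$, so $a\leq62$ by Lemma~\ref{lem:hat}, and $b\geq294$. If $a\geq7$, seven of the neighbors have at least $b-28>40$ common neighbors in $Q\setminus N_\G(y)$, contrary to the same lemma. Hence $\alpha(y,Q)\leq6$ for all $y\notin Q$.

Choose $x\notin Q$ with a neighbor in $Q$. At least $|Q|-10$ vertices of $Q$ are at distance two from $x$, and each has at least $c-6$ neighbors in $N_\G(x)\setminus Q$. Therefore
\[
 (c-6)(|Q|-10)\leq6k_\G(x)\leq168(|Q|-10)+1998.
\]
As $|Q|-10\geq346$, this gives $c\leq179$.
\end{proof}

\subsection{The reduced matrix}

From now on, assume also that $c\leq179$. A \emph{line} is a maximal clique of $\G$ with at least $350$ vertices. The sets in Lemma~\ref{lem:near-clique}(ii) are now cliques, since two nonadjacent vertices in one of them would have at least $348$ common neighbors. So every vertex lies on a line. A vertex $x$ outside a line $C$ has a nonneighbor in $C$, whence $\alpha(x,C)\leq c$. It then has more than $40$ nonneighbors in $C$, and Lemma~\ref{lem:hat} gives
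\begin{equation}\label{eq:six}
 \alpha(x,C)\leq6\qquad(x\notin C).
\end{equation}
In particular, two lines share at most six vertices. Call a vertex \emph{simple} if it lies on exactly one line. With $\chi_C$ the characteristic vector of $C$, define
\[
 M=B-\sum_{C\text{ a line}}\chi_C\chi_C^{\T}.
\]
In the language of \cite{WN}, $M-3I$ is the special matrix of the Hoffman graph with one fat vertex for each line. If $M$ is integrable, then $\G$ is $1$-integrable.

The next lemma is a quantitative substitute for the limit theorem of Hoffman and Ostrowski \cite[Theorem~2.14]{JKMT}. Let $\beta\geq2$ be such that, for any distinct lines $C$ and $C'$, each vertex of $C'\setminus C$ has at most $\beta$ neighbors in $C\setminus C'$. By \eqref{eq:six}, $\beta=6$ is admissible.

\begin{lemma}\label{lem:test}
Let $\xi$ be a real vector with support $X\subseteq V(\G)$, and let $\mathcal F$ be a set of lines. For $C\in\mathcal F$, put $\xi(C)=\sum_{x\in C}\xi_x$, and let $C^\circ$ be the set of vertices of $C\setminus X$ that lie on no other line of $\mathcal F$ and have no neighbor in $X\setminus C$. If all $C^\circ$ are nonempty, then
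\begin{equation}\label{eq:test}
 \sum_{C\in\mathcal F}\xi(C)^2-\xi^{\T}B\xi
 \leq\beta\sum_{C,C'\in\mathcal F}\frac{|\xi(C)\xi(C')|}{\max\{|C^\circ|,|C'^\circ|\}}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\vv f_C=\vv m_{C^\circ}$. For $x\in X$, the inner product $(\vv f_C,\vv x)$ is $1$ if $x\in C$ and $0$ otherwise. Moreover, $(\vv f_C,\vv f_C)=1+2/|C^\circ|$, and $0\leq(\vv f_C,\vv f_{C'})\leq\beta/\max\{|C^\circ|,|C'^\circ|\}$ for $C\neq C'$. Now expand the norm of $\sum_x\xi_x\vv x-\sum_{C\in\mathcal F}\xi(C)\vv f_C$.
\end{proof}

\begin{lemma}\label{lem:lines}
\begin{enumerate}
\item Two lines share at most two vertices.
\item Every vertex lies on at most three lines.
\item The value $\beta=4$ is admissible.
\item A line containing a simple vertex has at least $7541$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:test} with $\beta=6$, $|X|\leq6$ and $|\mathcal F|\leq6$. Then $|C^\circ|\geq350-36-30=284$. So the left side $\ell$ of \eqref{eq:test} is at most $6\sigma^2/284$, where $\sigma=\sum_{C\in\mathcal F}|\xi(C)|$. This excludes $(\ell,\sigma)=(3,6)$, $(1,4)$ and $(2,7)$.

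The characteristic vector of three vertices common to two lines would give $(3,6)$, and that of a vertex on four lines would give $(1,4)$. If $x\in C'\setminus C$ had neighbors $y_1,\dots,y_5\in C\setminus C'$, then $\xi=\sum_ie_{y_i}-2e_x$ and $\mathcal F=\{C,C'\}$ would give $(2,7)$. This proves (i)--(iii).

Let $x$ be a simple vertex on $C$, and put $S=N_\G(x)\setminus C$. If $y_1,\dots,y_5\in S$ were pairwise nonadjacent, the same $\xi$ would give $(2,7)$, with $\mathcal F$ consisting of $C$ and one line through each $y_i$. So a largest independent set $\{y_1,\dots,y_r\}$ in $S$ has $r\leq4$. At most $6(c-1)\leq1068$ vertices of $S$ are adjacent to two or more of the $y_i$. By the maximality of $r$, the remaining vertices of $S$ are covered by $r$ cliques, one containing each $y_i$. Each has at most $348$ vertices, as $x$ is simple. Hence $|S|\leq2460$ and $|C|=k_\G(x)+1-|S|\geq7541$.
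\end{proof}

\begin{proposition}\label{prop:psd}
The matrix $M$ is positive semidefinite.
\end{proposition}

\begin{proof}
Let $\xi$ have support $X$ with $|X|\leq10$, and let $\mathcal F$ consist of all lines meeting $X$. The left side of \eqref{eq:test} is then $-\xi^{\T}M\xi$. In passing from $C$ to $C^\circ$, a vertex of $X\cap C$ and the other lines through it remove at most three vertices. A vertex of $X\setminus C$ and the lines through it remove only its neighbors in $C$. Hence $|C^\circ|\geq|C|-60\geq290$, and $|C^\circ|\geq7481$ if $C$ contains a simple vertex. We use $\beta=4$.

Let $x$ lie on three lines, so that $M_{xx}=0$. If $M_{xy}\neq0$, then one of the vectors $\xi=2e_x\pm e_y$ has $\xi^{\T}M\xi\leq-2$, and \eqref{eq:test} gives $2\leq4\cdot9^2/290$, which is false. So the row of $x$ is zero.

Delete these rows and columns. If the remaining matrix is not positive semidefinite, take $\xi$ from Lemma~\ref{lem:witness}. A vertex with diagonal entry $i$ lies on $3-i$ lines. Separating the pairs of lines of which neither contains a simple vertex, we obtain
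\[
 -\xi^{\T}M\xi\leq\frac{4\bigl(w_2(\xi)+2w_1(\xi)\bigr)^2}{7481}+\frac{4\bigl(2w_1(\xi)\bigr)^2}{290}.
\]
In the three cases of Lemma~\ref{lem:witness}, the right side is at most
\[
 \frac{14884}{7481}<2,\qquad \frac{6724}{7481}+\frac{256}{290}<2,\qquad \frac{3136}{7481}+\frac{144}{290}<1,
\]
respectively. Each case is a contradiction.
\end{proof}

\subsection{Structure of non-integrable components}

If $\G$ is not $1$-integrable, then the submatrix of $M$ on some component of its support graph is not integrable.

\begin{assumption}\label{ass:D}
In addition to Assumption~\ref{ass:Gamma} and $c\leq179$, let $D$ be a component of the support graph of $M$ whose submatrix is not integrable.
\end{assumption}

By Proposition~\ref{prop:psd} and Lemma~\ref{lem:unit}, every $x\in V(D)$ is simple. Denote its line by $C_x$, and call these lines the \emph{$D$-lines}. For $y\neq x$, the entry $M_{xy}$ is $1$ if $y\in N_\G(x)\setminus C_x$, and $0$ otherwise. Hence the submatrix is $A(D)+2I$, the graph $D$ is exceptional, $|V(D)|\leq36$, and
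\[
 N_\G(x)=(C_x\setminus\{x\})\,\dot\cup\,N_D(x).
\]
Put $m(x,C)=|N_D(x)\cap C|$ for a line $C$. If $x\in V(D)$ and $z\notin V(D)\cup C_x$, then $x\not\sim_\G z$ and
\begin{equation}\label{eq:mu-out}
 \mu(x,z)=\alpha(z,C_x)+\sum_{C\ni z}m(x,C);
\end{equation}
compare \cite[Lemma~3.9]{YD}. If $x,y\in V(D)$ lie on distinct lines and $x\not\sim_Dy$, then $x\not\sim_\G y$ and
\begin{equation}\label{eq:mu-in}
 \mu(x,y)=|C_x\cap C_y|+m(x,C_y)+m(y,C_x)+|N_D(x)\cap N_D(y)|.
\end{equation}
Also, for a line $C$ and adjacent vertices $s,s'\notin C$,
\begin{equation}\label{eq:trace}
 \alpha(s,C)=\alpha(s',C)=c\quad\Longrightarrow\quad N_\G(s)\cap C=N_\G(s')\cap C.
\end{equation}
Indeed, a vertex of $C$ adjacent to $s'$ but not to $s$ would have $c+1$ common neighbors with $s$.

For a $D$-line $C$, let $Z_C$ be the set of vertices of $C\setminus V(D)$ lying on no other $D$-line. By Lemma~\ref{lem:lines}, $|Z_C|\geq7541-36-70$.

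\begin{lemma}\label{lem:typical}
Under Assumption~\ref{ass:D}, for any distinct $D$-lines $C,C'$ there are nonadjacent vertices $u\in Z_C$ and $u'\in Z_{C'}$ with
\[
 \mu(u,u')=\alpha(u,C')+\alpha(u',C)-|C\cap C'|.
\]
\end{lemma}

\begin{proof}
Fix $u\in Z_C$, and let $S=N_\G(u)\setminus(C\cup C')$. By \eqref{eq:six}, at most $34\cdot6=204$ vertices of $S$ lie on $D$-lines. Every other $s\in S$ has $\alpha(s,C')\in\{0,c\}$, by \eqref{eq:mu-out} applied to a vertex of $V(D)\cap C'$. By \eqref{eq:trace}, such vertices with different nonempty neighborhoods in $C'$ are nonadjacent, so at most nine such neighborhoods occur. Consequently at most $6(1+204+9)<|Z_{C'}|$ vertices of $C'$ have a neighbor in $S\cup\{u\}$. Choose $u'\in Z_{C'}$ without such a neighbor. All common neighbors of $u$ and $u'$ lie in $C\cup C'$, which gives the formula.
\end{proof}

Call two $D$-lines \emph{linked} if an edge of $D$ joins them.

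\begin{lemma}\label{lem:linked}
Under Assumption~\ref{ass:D}, let $x,y\in V(D)$ lie on distinct lines.
\begin{enumerate}
\item If $C_x$ and $C_y$ are linked, then $m(x,C_y)$ is positive and depends only on the ordered pair $(C_x,C_y)$, and
\[
 m(x,C_y)+m(y,C_x)+|C_x\cap C_y|=c.
\]
\item If $C_x$ and $C_y$ are linked and $x,y$ have a common neighbor in $D$, then $x\sim_Dy$.
\item If $C_x$ and $C_y$ are not linked and $x,y$ have a common neighbor in $D$, then $C_x\cap C_y=\varnothing$ and $|N_D(x)\cap N_D(y)|=c$.
\end{enumerate}
Moreover, no quadrangle of $D$ has two opposite vertices on the same line.
\end{lemma}

\begin{proof}
Let $xy$ be an edge of $D$, and take $u\in Z_{C_x}$ and $u'\in Z_{C_y}$ from Lemma~\ref{lem:typical}. By \eqref{eq:mu-out}, $\alpha(u',C_x)=c-m(x,C_y)$ and $\alpha(u,C_y)=c-m(y,C_x)$. If $\mu(u,u')=0$, both numbers vanish, so $m(x,C_y)=m(y,C_x)=c$; call the edge \emph{degenerate} in this case. Otherwise $\mu(u,u')=c$, which is the equation in (i). In that case $\alpha(u',C_x)>0$, so \eqref{eq:mu-out} gives $m(x',C_y)=m(x,C_y)$ for every $x'\in V(D)\cap C_x$. The same holds with $x$ and $y$ interchanged. Thus (i) holds for lines joined by a nondegenerate edge.

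In both cases, for any $x,y\in V(D)$ with $m(x,C_y)>0$, the first three terms on the right of \eqref{eq:mu-in} have sum at least $c$. Therefore
\begin{equation}\label{eq:closure}
 m(x,C_y)>0\ \text{ and }\ N_D(x)\cap N_D(y)\neq\varnothing\quad\Longrightarrow\quad x\sim_Dy.
\end{equation}
Suppose that $xwyw'$ is a quadrangle of $D$ with $C_w=C_{w'}$. By Lemma~\ref{lem:roots}(i), any further neighbor of $w$ in $D$ is adjacent to $x$ or $y$, and hence to $w'$ by \eqref{eq:closure}. By symmetry $w,w'$ are twins, contrary to Lemma~\ref{lem:roots}(ii). This proves the last assertion.

Suppose that $xy$ is degenerate. Choose $x'\in N_D(y)\cap C_x$ and $y'\in N_D(x)\cap C_y$ with $x'\neq x$ and $y'\neq y$. The edge $x'y$ is degenerate because $m(y,C_x)=c$. So $m(x',C_y)+m(y',C_x)>c$, and \eqref{eq:mu-in} forces $x'\sim_Dy'$. Then $xyx'y'$ is a quadrangle of the kind just excluded. Hence there are no degenerate edges, and (i) and (ii) follow.

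In (iii), put $i=|C_x\cap C_y|$. By \eqref{eq:mu-in}, $i<c$. If $i>0$, take $u,u'$ from Lemma~\ref{lem:typical}. Then \eqref{eq:mu-out} gives $\alpha(u',C_x)=\alpha(u,C_y)=c$, so $\mu(u,u')=2c-i>c$, which is impossible. Thus $i=0$, and \eqref{eq:mu-in} completes the proof.
\end{proof}

\subsection{The case \texorpdfstring{$c\geq3$}{c at least 3}}

\begin{proposition}\label{prop:c3}
Assumption~\ref{ass:D} cannot hold if $c\geq3$.
\end{proposition}

\begin{proof}
Adjacency between vertices of $D$ refers to $D$, and (i)--(iii) refer to Lemma~\ref{lem:linked}.

Suppose first that $x,y$ lie on distinct unlinked lines and that $W=N_D(x)\cap N_D(y)$ is nonempty. Then $|W|=c$ by (iii). By Lemma~\ref{lem:roots}(i), all nonadjacent pairs in $W$ have the same vector sum, so each vertex of $W$ has at most one nonneighbor in $W$. Since $c\geq3$, the subgraph induced on $W$ is connected. Fix adjacent $w,w'\in W$.

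We claim that $m(w,C_x)=m(x,C_w)=1$. If $w$ had a neighbor $x'\neq x$ on $C_x$, then (ii) and the connectedness of $W$ would make $x'$ adjacent to all of $W$. The vector $\xi$ with entry $4$ at each of the pairwise nonadjacent vertices $x,x',y$ and entry $-3$ at three vertices of $W$ would satisfy $\xi^{\T}(A(D)+2I)\xi\leq96+108-216<0$. If $x$ had a neighbor $\tilde w\neq w$ on $C_w$, then (ii) would give $\tilde w\sim w'$ and then $\tilde w\sim y$. The quadrangle $xwy\tilde w$ is excluded by Lemma~\ref{lem:linked}. This proves the claim, and the same holds with $y$ for $x$ or $w'$ for $w$.

By (ii), every neighbor of $w$ on $C_{w'}$ is adjacent to $x$. So $m(w,C_{w'})=1$, and likewise $m(w',C_w)=1$. By (i), any two of $C_x,C_w,C_{w'}$ share exactly $c-2>0$ vertices. Let $z\in C_w\cap C_{w'}$; it is not in $D$, as it is not simple. If $z\notin C_x$, then \eqref{eq:mu-out} gives $\alpha(z,C_x)\leq c-2$, which forces $C_x\cap C_w=C_x\cap C_{w'}$. This set is contained in $C_w\cap C_{w'}$ and has the same size, so it contains $z$, a contradiction. Hence $z\in C_x$, and similarly $z\in C_y$. Now $z$ lies on four lines, contrary to Lemma~\ref{lem:lines}.

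Thus there is no such pair $x,y$. By (i), two distinct $D$-lines linked to a third are therefore linked to each other. As $D$ is connected, any two $D$-lines are linked. Being exceptional, $D$ is not complete. If there are only two $D$-lines, then (i) shows that $D$ is bipartite with constant valencies $m,m'$ on the two sides. From $-\sqrt{mm'}=\lmin(D)\geq-2$ it follows that $D$ is a star or a cycle. A noncomplete star has twins and a cycle is a line graph, so both are impossible.

So there are at least three $D$-lines. Take nonadjacent $y,y'$ with a common neighbor $x$. By (ii), $C_y=C_{y'}$. Let $x'$ be a neighbor of $x$ on a third line; it is adjacent to $y$ and $y'$ by (ii). Any neighbor $u$ of $y$ lies off one of $C_x,C_{x'}$, say off $C_x$. Then (ii) gives $u\sim x$, and then $u\sim y'$. By symmetry $y,y'$ are twins, a contradiction.
\end{proof}

\subsection{The case \texorpdfstring{$c=2$}{c equal to 2}}

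\begin{proposition}\label{prop:c2}
Under Assumption~\ref{ass:D}, if $c=2$, then $D\in\mathcal E$ and $\G\cong D\square K_t$ for some $t$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:linked}(i), if $x\sim_Dy$, then $m(x,C_y)=1$ and $C_x\cap C_y=\varnothing$. Vertices at distance two in $D$ therefore lie on distinct lines. By parts (ii) and (iii) of that lemma, these lines are disjoint and $D$ is $2$-uniform. Theorem~\ref{thm:ten} gives $D\in\mathcal E$. In particular, $D$ has diameter two, so the lines $C_x$, $x\in V(D)$, are pairwise disjoint.

For $x\sim_Dy$, equation \eqref{eq:mu-out} shows that the edges between $C_x$ and $C_y$ form a perfect matching. So all $D$-lines have the same size $t$. Write $z_y$ for the neighbor in $C_y$ of $z\in C_x$. Nonadjacent vertices of $C_x$ and $C_y$ already have two common neighbors in $C_x\cup C_y$. Hence
\begin{equation}\label{eq:matched}
 \text{if $z\in C_x$ and $z'\in C_y$ have a common neighbor outside $C_x\cup C_y$, then $z'=z_y$.}
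\end{equation}

Call a neighbor $s$ of $z\in C_x$ \emph{stray} if it lies neither on $C_x$ nor on any $C_y$ with $y\sim_Dx$. Such a vertex is not in $D$, and by \eqref{eq:mu-out} it has exactly two neighbors $z,\tilde z$ on $C_x$. By \eqref{eq:matched}, it has no neighbor on any $C_y$ with $y\sim_Dx$. Since $D$ has diameter two, $s$ lies on no $D$-line. In particular, there are no edges between $C_x$ and $C_w$ when $x,w$ are distinct and nonadjacent in $D$.

\emph{Step 1: every vertex $z$ of a $D$-line $C_x$ is simple.} Suppose that $C$ is another line through $z$. It contains at most two vertices of $C_x$ and at most ten vertices $z_y$, so it contains more than six stray neighbors of $z$. Hence it contains no $z_y$. As this holds for every such $C$, we have $M_{zz_y}=1$ for $y\sim_Dx$. By \eqref{eq:trace}, the stray neighbors of $z$ on $C$ share their second neighbor $\tilde z\in C_x$, and so $\tilde z\in C$ by \eqref{eq:six}. For $\xi=e_z+e_{\tilde z}$ we get $\xi^{\T}M\xi\leq0$, whence $M\xi=0$ by Proposition~\ref{prop:psd}. But $(M\xi)_{z_y}=1$.

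\emph{Step 2: there are no stray neighbors.} Suppose first that $N_D(x)$ contains distinct vertices $u,y,w$ whose only edge is $uy$. If $s$ is a stray neighbor of $z,\tilde z\in C_x$, put
\[
 \xi=2e_s-2e_z-2e_{\tilde z}+e_{z_y}+e_{z_w}+e_{\tilde z_y}+e_{\tilde z_w}.
\]
By Step 1, the nonzero off-diagonal entries of $M$ on these seven vertices equal $1$ and correspond to the pairs $sz$, $s\tilde z$, $zz_y$, $zz_w$, $\tilde z\tilde z_y$, $\tilde z\tilde z_w$. Hence $\xi^{\T}M\xi\leq0$, whereas $(M\xi)_{z_u}=-1$. This contradicts Proposition~\ref{prop:psd}.

This argument applies to every vertex of $\Sh$ and of $\Ap$. Each of the other eight graphs has a vertex $h$ adjacent to all others, and it applies to $h$. In that case let $z\in C_h$, and suppose that $s$ is a stray neighbor of $z_y$. Then $s$ has no neighbor on $C_h$. As $z$ has no stray neighbors, the second common neighbor of $s$ and $z$ is some $z_w$, where $w\neq y$ and $w\not\sim_Dy$. Let $u\neq h$ be the second common neighbor of $y,w$ in $D$. By \eqref{eq:matched}, $z_u$ is adjacent to $z_y$ and $z_w$. So the nonadjacent vertices $z_y,z_w$ have the three common neighbors $z,z_u,s$, a contradiction.

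\emph{Step 3: the product structure.} By Step 2 and connectedness, the $D$-lines partition $V(\G)$, and the edges not contained in $D$-lines form a $t$-fold cover of $D$. Triangles of $D$ lift to triangles by \eqref{eq:matched}. Quadrangles also lift to quadrangles: if $xywy'$ is one, the ends of a lift of the path $xyw$ are nonadjacent, and their second common neighbor can only lie on $C_{y'}$.

Every member of $\mathcal E$ becomes simply connected when its triangles and quadrangles are filled in. This is clear for the eight cones, and for $\Ap$, which is the graph of a convex polyhedron with such faces. The triangles of $\Sh=\operatorname{Cay}(\Z_4^2,\{\pm(1,0),\pm(0,1),\pm(1,1)\})$ form the torus $\mathbb R^2/4\Z^2$, whose fundamental group is generated by the quadrangles $\Z_4\times\{0\}$ and $\{0\}\times\Z_4$. Hence the cover consists of $t$ disjoint copies of $D$, and $\G\cong D\square K_t$.
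\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\G$ is not $1$-integrable, then $c\leq179$ by Proposition~\ref{prop:c-bound}, and Assumption~\ref{ass:D} holds for some $D$. Propositions~\ref{prop:c3} and~\ref{prop:c2} give $c=2$ and $\G\cong D\square K_t$ with $D\in\mathcal E$.

Conversely, for $D\in\mathcal E$ and $t\geq2$, the graph $D\square K_t$ is connected and $2$-uniform, and its smallest eigenvalue is $\lmin(D)-1\in[-3,-2)$. If its minimum valency is at least $10^4$, then $t\geq25$, and it is not $1$-integrable by Theorem~\ref{thm:ten} and Lemma~\ref{lem:non-integrable}.
\end{proof}

\section{Proof of Theorem~\ref{thm:ten}}\label{sec:ten}

In this section, $D$ is a $2$-uniform exceptional graph, and the vectors $\vv x$ have Gram matrix $A(D)+2I$. Write $\Delta_x$ for the subgraph induced on $N_D(x)$.

The common neighbors of two adjacent vertices $x,y$ induce a disjoint union of cliques, since two nonadjacent ones have no common neighbors besides $x$ and $y$. Let the cliques have sizes $n_1,\dots,n_r$. The vector $\vv x+\vv y$ has norm $6$, and its projection onto the span of their vectors has norm $4\sum_in_i/(n_i+1)$. Hence
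\begin{equation}\label{eq:edge}
 \sum_{i=1}^r\frac{n_i}{n_i+1}\leq\frac32;\qquad\text{so either $r\leq2$, or $r=3$ and $n_1=n_2=n_3=1$.}
\end{equation}

\subsection{Quadrangles}

Let $Q=x_0x_1x_2x_3$ be a quadrangle, and let $A_j$ be the set of common neighbors of $x_j$ and $x_{j+1}$, with indices modulo $4$. By Lemma~\ref{lem:roots}(i) and $2$-uniformity, the sets $A_j$ partition the vertices outside $Q$ that have a neighbor in $Q$. Counting the common neighbors of $u\in A_j$ with $x_{j+2}$ and with $x_{j+3}$ shows that $u$ has exactly one neighbor in $A_{j+1}\cup A_{j+2}$ and exactly one in $A_{j+2}\cup A_{j+3}$. So there are two possibilities:
\begin{itemize}
\item $u$ is \emph{straight}: it has one neighbor $u'\in A_{j+2}$ and none in $A_{j\pm1}$;
\item $u$ is \emph{turning}: it has one neighbor in each of $A_{j\pm1}$ and none in $A_{j+2}$.
\end{itemize}
A straight vertex $u\in A_j$ is adjacent to all other vertices of $A_j$, by Lemma~\ref{lem:roots}(i) applied to the quadrangle $ux_{j+1}x_{j+2}u'$. The edges between consecutive sets $A_j$ form disjoint cycles on the turning vertices, which we call the \emph{flanks} of $Q$.

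\begin{lemma}\label{lem:flank}
Every flank is a quadrangle.
\end{lemma}

\begin{proof}
Write the flank as a periodic sequence $(u_j)_{j\in\Z}$ with $u_j\in A_j$, and suppose that it is longer than four, so that $u_{j+4}\neq u_j$ for all $j$. Call $j$ \emph{chordal} if $u_j\sim u_{j+4}$. No two consecutive indices are chordal: if $0$ and $1$ were, then $u_0,u_5$ would have the common neighbors $x_1,u_1,u_4$.

Suppose that two consecutive indices, say $0$ and $1$, are not chordal. The second common neighbor $s$ of $u_1,u_4$ is then not in $N_D(x_1)=\{x_0,x_2\}\cup A_0\cup A_1$. So $\vv s=\vv u_1+\vv u_4-\vv x_1$ by Lemma~\ref{lem:roots}(i). Taking inner products shows that $s$ is adjacent to $u_1,u_2,u_3,u_4$ and not to $u_5$. In the same way, $\vv u_0+\vv u_5-\vv x_1$ represents a vertex. If $u_8\neq u_0$, the nonnegativity of the inner products of $\vv u_8$ with these two vectors forces $u_8\sim u_4$ and $u_8\sim u_0$. Then $u_0,u_4$ have the common neighbors $x_0,x_1,u_8$, which is impossible. Thus $u_8=u_0$, and being chordal has period four. As $2$ and $3$ are not both chordal, three consecutive indices are not chordal; we may take them to be $0,1,2$. The indices $1,2$ give a vertex $s'\neq s$ adjacent to $u_2,u_3,u_4,u_5$. Now $u_2,u_4$ have the common neighbors $u_3,s,s'$, a contradiction.

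So we may assume that exactly the even indices are chordal. Let $s\neq u_1$ be the second common neighbor of $u_0,u_2$. If $s\not\sim u_1$, then $\vv s=\vv u_0+\vv u_2-\vv u_1$, which gives $s\in A_3$ and $u_{-1}=s=u_3$, a contradiction. So $s\sim u_1$. By Lemma~\ref{lem:roots}(i) for the induced hexagon $u_0u_1u_2u_6u_5u_4$, the vertex $s$ is adjacent to $u_4$ or $u_6$. But $u_1,u_4$ already have the common neighbors $x_1,u_0$, and $u_1,u_6$ have $x_2,u_2$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:regular-members}
If some quadrangle has a flank, then $D\cong\Ap$ or $D\cong\Sh$.
\end{lemma}

\begin{proof}
Let $Q'=u_0u_1u_2u_3$ be a flank of $Q$. Then $Q\cup Q'$ induces $\Ap$, and $Q$ is a flank of $Q'$. A vertex of $A_j\setminus\{u_j\}$ is adjacent to neither of $u_{j\pm1}$, and hence not to $u_j$, by Lemma~\ref{lem:roots}(i). So it is not straight. Thus the flanks of $Q$ contain all outside neighbors of $Q$, and no edge joins two different flanks. If no quadrangle has two flanks, connectedness gives $D\cong\Ap$.

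Suppose that $Q$ has a second flank $Q''=u'_0u'_1u'_2u'_3$. The second common neighbor $s_j$ of $u_{j-1}$ and $u'_j$ is not adjacent to $x_j$, so $\vv s_j=\vv u_{j-1}+\vv u'_j-\vv x_j$. A third vertex of $A_j$ would have inner product $-1$ with $\vv s_j$, so no quadrangle has three flanks. The vertex $s_j$ has no neighbor in $Q$, and its neighbors in $Q'$ are $u_{j-2}$ and $u_{j-1}$. Hence $s_0,\dots,s_3$ are distinct, and they form the second flank of $Q'$ as well as the second flank of $Q''$. By connectedness, $D$ consists of these four quadrangles, and every $\Delta_x$ is a hexagon. Each vertex has $6\cdot3/2=9$ vertices at distance two, so $D$ is strongly regular with parameters $(16,6,2,2)$. It is not $K_4\square K_4$, and therefore $D\cong\Sh$ by \cite{Shr}.
\end{proof}

\subsection{Graphs without flanks}

Assume now that no quadrangle has a flank. If $x$ lies on a quadrangle, then all vertices of the sets $A_j$ are straight, so $\Delta_x$ is a disjoint union of two cliques. If $x$ lies on no quadrangle, then any two nonadjacent vertices of $\Delta_x$ have exactly one common neighbor in $\Delta_x$; we then call $\Delta_x$ \emph{geodetic}. A vertex of a graph is \emph{universal} if it is adjacent to all the others.

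\begin{lemma}\label{lem:cones}
If some $\Delta=\Delta_h$ is geodetic and has no universal vertex, then $\Delta$ is $C_5$, $\Theta$ or $\Pi$, and $D=K_1\vee\Delta$.
\end{lemma}

\begin{proof}
We first work inside $\Delta$. Let $K$ be a maximal clique. A vertex outside $K$ either has exactly one neighbor $a\in K$, and is \emph{attached} to $a$, or has none, and is \emph{remote}. Vertices attached to different vertices of $K$ are nonadjacent, and their common neighbor is remote. Since there is no universal vertex, a remote vertex exists. Each remote vertex has exactly one neighbor attached to each $a\in K$. Hence every edge of $\Delta$ lies on an induced pentagon. Moreover, \eqref{eq:edge} shows that $|K|\leq3$, and that for $|K|=3$ a remote vertex has no further neighbors.

If $\Delta$ has no triangle, it has girth five and diameter two, so it is regular by \cite{Sin}. Its valency is at most three by \eqref{eq:edge}, so it is $C_5$ or $\Pi$.

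Otherwise take $K=\{a_1,a_2,a_3\}$, and let $b_i$ be attached to $a_i$. Suppose that $b_1'\neq b_1$ is also attached to $a_1$. The common neighbors $z$ of $b_1,b_2$ and $z'$ of $b_1',b_2$ are remote and distinct. So $a_2,z,z'$ are pairwise nonadjacent, and by \eqref{eq:edge} they are the only neighbors of $b_2$. Thus $\{a_1,a_3\}$ and $\{b_2\}$ are components of the neighborhood of $a_2$, and by \eqref{eq:edge} only $b_2$ is attached to $a_2$. Likewise only $b_3$ is attached to $a_3$. Then $b_2,b_3$ have two common neighbors $z,z'$, a contradiction. Hence exactly one vertex is attached to each $a_i$, the remote vertex is unique, and $\Delta\cong\Theta$.

Suppose finally that a vertex $v_1$ of $D$ is at distance two from $h$. As $h$ lies on no quadrangle, the neighbors of $v_1$ in $\Delta$ form an edge $r_1r_2$. Extend it to an induced pentagon $r_1r_2r_3r_4r_5$ in $\Delta$. The graph $\Delta_{r_2}$ contains the induced path $v_1r_1h$, so it is geodetic and contains a common neighbor $v_2$ of $v_1$ and $r_3$. The vertex $v_2$ is at distance two from $h$, and its neighbors in $\Delta$ are $r_2,r_3$. In the same way there is $v_3\sim v_2$ whose neighbors in $\Delta$ are $r_3,r_4$. Lemma~\ref{lem:roots}(i) for the induced hexagon $v_1r_1r_5r_4r_3v_2$ gives $v_3\sim v_1$. Then $v_1,r_3$ have the common neighbors $r_2,v_2,v_3$, a contradiction.
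\end{proof}

\begin{lemma}\label{lem:hinges}
If every geodetic $\Delta_x$ has a universal vertex, then $D$ is one of the five graphs $K_2\vee(K_a\cup K_b)$ in $\mathcal E$.
\end{lemma}

\begin{proof}
Suppose that $\Delta_x$ has a universal vertex $u$ and two nonadjacent vertices $y,y'$. Then $\Delta_u$ contains the induced path $yxy'$, so it has a universal vertex, which can only be $x$. Thus $x$ and $u$ have the same closed neighborhood. If their common neighbors were three pairwise nonadjacent vertices $y,y',y''$, then $\vv y+\vv y'+\vv y''-\vv x-\vv u$ would have norm $0$. So $y,y'$ would have no further neighbors and would be twins. By \eqref{eq:edge}, the common neighbors of $x,u$ therefore form two cliques.

It follows that every vertex lies in at most two maximal cliques. If two maximal cliques $K,K'$ meet, they share one or two vertices, and no edge joins $K\setminus K'$ to $K'\setminus K$. Call an intersection of size two a \emph{hinge}. If there were no hinge, $D$ would be a line graph by Krausz's criterion (see \cite{Bei}).

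Let $K\cap K'=\{x,u\}$ be a hinge, and suppose that a third maximal clique $K''$ contains $y\in K$. A vertex $v\in K''\setminus K$ is at distance two from $x$, which lies on no quadrangle. So the neighbors of $v$ in $K\cup K'$ are $y$ and one more vertex $y'\in K$. Then $K\cap K''=\{y,y'\}$ is a hinge, disjoint from $\{x,u\}$. By connectedness, every nonempty intersection of two maximal cliques is a hinge. Moreover, $|K'|=3$ in this situation. Otherwise, the vector $\xi$ with entry $3$ at $v,x,u$, entry $-3$ at $y,y'$ and entry $-2$ at two vertices of $K'\setminus K$ would satisfy $\xi^{\T}(A(D)+2I)\xi=-6$.

If every hinge lies in a maximal clique of size three, then, as hinges are disjoint, $D$ is a clique with triangles erected on pairwise disjoint edges. This is the line graph of a cone over a disjoint union of edges and isolated vertices, which is impossible. So some hinge $K\cap K'$ has $|K|,|K'|\geq4$. By the previous paragraph, no third maximal clique meets $K\cup K'$. Hence $D=K_2\vee(K_a\cup K_b)$ with $a,b\geq2$, and \eqref{eq:edge} leaves the five listed pairs.
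\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
Lemmas~\ref{lem:regular-members}--\ref{lem:hinges} show that $D\in\mathcal E$. Conversely, the ten graphs are $2$-uniform by inspection. The graphs $\Sh$ and $\Ap$ have smallest eigenvalue $-2$. For $K_2\vee(K_a\cup K_b)$, a Schur complement shows that the inequality in \eqref{eq:edge} is also sufficient for $\lmin\geq-2$. For $\Delta=C_5,\Theta,\Pi$, the matrix $A(\Delta)+2I$ is positive semidefinite, and $(A(\Delta)+2I)\eta=\mathbf 1$ has a solution with coordinate sum $\frac54,2,2$, respectively. (For $\Theta$, take $\eta=0$ on the triangle, $1$ on the subdividing vertices and $-1$ on the last vertex.) As these sums are at most $2$, we have $\lmin(K_1\vee\Delta)\geq-2$.

A generalized line graph without twins is a line graph, and no member of $\mathcal E$ has twins. Each member contains one of the following induced subgraphs, all of which are on Beineke's list \cite{Bei} of forbidden subgraphs for line graphs: $K_{1,3}$, $K_1\vee C_5$, $K_2\vee(K_2\cup K_2)$, and the square of the path on six vertices. Hence all ten are exceptional.
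\end{proof}

\section{Proof of Theorem~\ref{thm:sharpness}}\label{sec:sharpness}

Let $H$ be the bipartite graph whose two sides are disjoint copies of $\{1,\dots,k-2\}\times\Z_p$ and $\{1,\dots,10\}\times\Z_p$, with $(i,a)$ adjacent to $(j,b)$ when $b-a=ij$. The valencies on the two sides are $10$ and $k-2$. A walk of length four with first coordinates $i,j,i',j',i$ changes the second coordinate by $(i-i')(j-j')$. Hence $H$ is connected and has no $4$-cycle.

Define a graph $\G$ on the $10(k-2)p$ edges of $H$. Place a Petersen graph on the ten edges at each vertex of the first side, and a complete graph on the $k-2$ edges at each vertex of the second side. Then $\G$ is connected and $k$-regular. Since $H$ has girth at least six, every $4$-cycle of $\G$ lies within one of these pieces, and hence within a clique. So $\G$ is $1$-uniform.

Let $A_1$ and $A_2$ be the adjacency matrices of the union of the Petersen graphs and of the union of the cliques. Then $A(\G)+3I=(A_1+2I)+(A_2+I)$ is positive semidefinite. The Petersen graph is exceptional, as it has smallest eigenvalue $-2$, an induced $K_{1,3}$ and no twins. Since $\G$ contains it as an induced subgraph and has more than $36$ vertices, Theorem~\ref{thm:CGSS} gives $\lmin(\G)<-2$. Finally, Lemma~\ref{lem:non-integrable} applies to any one of the Petersen graphs and the ten cliques of size $k-2\geq25$ that meet it. Therefore $\G$ is not $1$-integrable. \qed

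\end{document}
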